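\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{boxedminipage}

\newcommand{\vd}{{\sf vd}}
\newcommand{\ed}{{\sf ed}}
\newcommand{\ea}{{\sf ea}}
\newcommand{\cdme}{\textsc{CDME}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\FPT}{{\sf FPT}}
\newcommand{\W}{{\sf W[1]}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Editing to Connected Graphs with Degrees Prescribed Modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a non-empty set of operations chosen from edge addition ($\ea$), edge deletion ($\ed$) and vertex deletion ($\vd$). The problem $\ell$-\cdme$(S)$ asks whether at most $k$ operations from $S$ can turn a graph into a connected graph in which every degree has a prescribed residue modulo~$\ell$. Dabrowski, Golovach, van~'t~Hof and Paulusma classified its complexity for $\ell=2$, and asked whether $3$-\cdme$(\{\ea,\ed\})$ is fixed-parameter tractable. We answer this question and extend their classification to every modulus. For $\ell\geq 3$ we prove that
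\begin{itemize}
\item if $S=\{\ea,\ed\}$ and $\ell\in\{3,4\}$, then the problem is \NP-complete, but can be solved in $2^{O(k)}n^{O(1)}$ time;
\item in all other cases it is \NP-complete and \W-hard with parameter~$k$.
\end{itemize}
Thus edge editing is polynomial-time solvable modulo~$2$, fixed-parameter tractable modulo $3$ and~$4$, and \W-hard from modulus~$5$ onwards.
\end{abstract}

\section{Introduction}

A graph is Eulerian if it is connected and all its degrees are even. The cost of reaching such a graph depends strongly on the operations allowed. Boesch et al.~\cite{BST} solved the problem in polynomial time for edge additions. Cai and Yang~\cite{CY} showed that it is \NP-complete for edge deletions and \W-hard for vertex deletions. Cygan et al.~\cite{CMPPS} proved that the edge deletion version is fixed-parameter tractable, and Goyal et al.~\cite{GMPPS} gave a single-exponential algorithm for it.

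Dabrowski, Golovach, van~'t~Hof and Paulusma~\cite{DGHP} allowed an arbitrary parity to be prescribed at each vertex. They gave a polynomial-time algorithm for the case in which edges may be both added and deleted, and settled the complexity for every set $S\subseteq\{\ea,\ed,\vd\}$ of operations. Their problem is the case $\ell=2$ of the following one, which they introduced at the end of their paper. Here $\ell\geq2$ is a fixed integer.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\begin{tabular}{rp{.72\textwidth}}
$\ell$-\cdme$(S)$: & \textsc{Connected Degree Modulo-$\ell$-Editing}$(S)$\\
\textit{Instance:} & A graph $G$, residues $\delta(v)\in\mathbb{Z}_\ell$ for $v\in V(G)$, and a budget~$k$.\\
\textit{Question:} & Do at most $k$ operations from $S$ suffice to obtain a connected graph in which each vertex $v$ has degree $\delta(v)$ modulo~$\ell$?
\end{tabular}
\end{boxedminipage}
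\end{center}

They showed that $3$-\cdme$(\{\ea,\ed\})$ is \NP-complete and left its parameterized complexity open. The closest later result that we know concerns exact degrees. Following work of Mathieson and Szeider~\cite{MS} and Golovach~\cite{Gol}, Fomin, Golovach, Panolan and Saurabh~\cite{FGPS} showed that edge editing to a connected graph with given degrees takes $2^{O(k)}n^{O(1)}$ time. Modular constraints bring a new difficulty. A vertex whose degree is already correct may lose $\ell$ edges, or gain $\ell$ edges, so a solution need not decompose into alternating trails.

\head{Our Contribution.}
We determine the classical and parameterized complexity of $\ell$-\cdme$(S)$ for all $\ell$ and all non-empty $S$; see Table~\ref{tab}. The main result is a deterministic $2^{O(k)}n^{O(1)}$-time algorithm for $S=\{\ea,\ed\}$ and $\ell\in\{3,4\}$ (Theorem~\ref{t-fpt}). It answers the question of~\cite{DGHP}, and its dependence on $k$ is optimal under the Exponential Time Hypothesis. The range of moduli is also optimal, since the problem is \W-hard for each $\ell\geq5$ (Theorem~\ref{t-hard}). Theorems~\ref{t-one} and~\ref{t-vd} deal with the other sets of operations.

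\begin{table}[htb]
\centering
\begin{tabular}{l|l|l|l}
$S$ & \ $\ell=2$ & \ $\ell\in\{3,4\}$ & \ $\ell\geq5$\\ \hline
$\{\ea,\ed\}$\ \ & \ {\sf P}~\cite{DGHP} & \ \FPT & \ \W-hard\\
$\{\ea\}$ & \ {\sf P}~\cite{BST,DGHP} & \ \W-hard\ \ & \ \W-hard\\
$\{\ed\}$ & \ \FPT~\cite{CMPPS,DGHP} & \ \W-hard & \ \W-hard\\
$\vd\in S$ & \ \W-hard~\cite{CY,DGHP}\ \ & \ \W-hard & \ \W-hard
\end{tabular}
\medskip
\caption{The complexity of $\ell$-\cdme$(S)$ with parameter $k$. The parameterized results in the last two columns are proved here. Every entry other than {\sf P} is \NP-complete.}\label{tab}
\end{table}

The algorithm rests on a structural result. After a relaxation of connectivity that does not change the optimum, some optimal set of edits has bounded treewidth outside a known set of $O(k)$ vertices, and a single matroid constraint certifies its connectivity. The bound $\ell\leq4$ enters as follows. On a large clique or independent set, any common residue can be corrected with at most three edits at each vertex. This is no more than a set of edits already spends at a vertex where it branches.

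Several of our tools come from earlier work. The edge switch in Lemma~\ref{l-switch} is the one used in~\cite{DGHP}. Representative families in cographic matroids were applied to connected editing problems in~\cite{GMPPS,FGPS}, and they were combined with patterns of bounded treewidth in~\cite{FLPS}. Encoding cliques by degree constraints is in the spirit of~\cite{MS}, and the use of many twins to force vertex deletions in Theorem~\ref{t-vd} follows~\cite{DGHP}.

\section{Preliminaries}

Graphs are finite and simple unless stated otherwise, and congruences are modulo~$\ell$. Let $(G,\delta,k)$ be an instance with $G=(V,E)$ and $n=|V|$. The \emph{demand} of a vertex $v$ is the residue $r(v)\equiv\delta(v)-d_G(v)$.

An \emph{edit set} is a set $F$ of pairs of vertices. It consists of the \emph{added} edges $A=F\setminus E$ and the \emph{deleted} edges $D=F\cap E$. We use $A^*,D^*$ for the two parts of $F^*$, and $A_Q,D_Q$ for those of $Q$, and so on. We regard these sets as graphs on $V$, and write $V(A)$ for the set of ends of edges of~$A$. Put $\partial F(v)=d_A(v)-d_D(v)$. As in~\cite{DGHP}, $F$ is a \emph{semi-solution} if $\partial F\equiv r$, and a \emph{solution} if, in addition, $G\sd F=G+A-D$ is connected. A solution of minimum size is \emph{optimal}.

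The components of $G-D$ are the \emph{pieces} of $F$, and $p(F)$ is their number. A semi-solution is a \emph{near-solution} if
\begin{enumerate}[(N1)]
\item $|A|\geq p(F)-1$, and
\item $p(F)=1$ or every piece meets $V(A)$.
\end{enumerate}
Every solution is a near-solution. The next lemma gives a converse.

\begin{lemma}\label{l-switch}
A near-solution $F$ can be turned in polynomial time into a solution that is either smaller than $F$, or has the same size and the same deleted edges.
\end{lemma}

\begin{proof}
Let $J=G-D$ and $B=A$. Suppose that $J+B$ is disconnected. By (N1), some $uv\in B$ is not a bridge of $J+B$. By (N2), another component of $J+B$ contains an edge $u'v'\in B$. Replace these two edges of $B$ by $uv'$ and $u'v$. This preserves all degrees and merges the two components. Repeat until $J+B$ is connected. The resulting edit set is $B\sd D$, which is smaller than $F$ unless $B\cap D=\emptyset$.\qed
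\end{proof}

\begin{lemma}\label{l-graphic}
A sequence of $s\geq\Delta^2+\Delta$ integers from $\{1,\dots,\Delta\}$ with even sum is the degree sequence of a graph. If all terms are at least $2$, the graph can be chosen to be connected.
\end{lemma}

\begin{proof}
We check the Erd\H{o}s--Gallai inequalities $\sum_{i\leq t}d_i\leq t(t-1)+\sum_{i>t}\min\{d_i,t\}$~\cite{EG}. The left side is at most $t\Delta$. This is at most $s-t$ if $t\leq\Delta$, and at most $t(t-1)$ otherwise. For connectivity, use the switches of Lemma~\ref{l-switch} with $J$ edgeless.\qed
\end{proof}

Robertson and Seymour~\cite{RS} proved that the graphs excluding a fixed planar minor have bounded treewidth. Applying this to a disjoint union of copies of $K_4$, which has maximum degree~$3$, gives the following.

\begin{lemma}[\cite{RS}]\label{l-grid}
For every $N$ there is a $w$ such that every graph of treewidth greater than $w$ contains $N$ vertex-disjoint subdivisions of $K_4$.
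\end{lemma}

Let $\mathcal F$ be a family of independent sets of size $i$ in a matroid. A subfamily is \emph{$j$-representative} if the following holds for each set $Z$ with $|Z|\leq j$: whenever some member of $\mathcal F$ is disjoint from $Z$ and forms an independent set with it, so does some member of the subfamily.

\begin{lemma}[\cite{LMPS}]\label{l-rep}
Given a binary matrix representing the matroid, a $j$-representative subfamily of size at most $\binom{i+j}{i}$ can be computed deterministically, in time $2^{O(i+j)}$ times a polynomial in $|\mathcal F|$ and the size of the matrix.
\end{lemma}

\section{Connected Degree Modulo Editing}

Section~\ref{s-fpt} contains the algorithm and Section~\ref{s-hard} the \W-hardness results.

\subsection{The Fixed-Parameter Tractable Cases}\label{s-fpt}

Throughout this section, $S=\{\ea,\ed\}$ and $\ell\in\{3,4\}$. All constants are absolute. Let $T$ consist of the vertices with non-zero demand, together with one arbitrary vertex from each component of $G$. If there is a solution of size at most $k$, then $|T|\leq 3k+1$.

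\begin{lemma}\label{l-dense}
In an optimal solution, neither $A$ nor $D$ contains $K_{\ell+1,\ell+1}$ as a subgraph. In particular, neither contains $K_{10}$.
\end{lemma}

\begin{proof}
Otherwise, undo the edits of a $K_{\ell,\ell}$ inside this subgraph. No residue changes. Restoring deleted edges cannot harm connectivity, and if the edges were added, then what remains of the $K_{\ell+1,\ell+1}$ is still connected.\qed
\end{proof}

A solution is \emph{extremal} if it minimizes $(|F|,p(F),|D|)$ lexicographically. By Lemma~\ref{l-switch}, no near-solution has a smaller triple. An added edge is \emph{inner} if both its ends lie in one piece. A piece is \emph{mixed} if one of its vertices is incident with both a deleted edge and an added edge that is not inner.

\begin{lemma}\label{l-mixed}
An extremal solution has $O(1)$ mixed pieces.
\end{lemma}

\begin{proof}
Let $F$ be extremal and let $H=G\sd F$. In each mixed piece $X_i$ choose a vertex $z_i$ and edges $z_iy_i\in D$ and $z_iw_i\in A$ with $w_i\notin X_i$. Suppose that there are sufficiently many mixed pieces. By Ramsey's theorem we can select fourteen of them, indexed $0,\dots,13$, that are homogeneous in the following sense. First, whether $w_iy_i\in E(H)$ does not depend on~$i$. Second, for all symbols $a,b\in\{w,y,z\}$, each of the statements
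\[
a_i=b_j,\qquad a_i\text{ and }b_j\text{ lie in one piece},\qquad a_ib_j\in E,\qquad a_ib_j\in F
\]
holds either for all $i<j$ or for no $i<j$. This has three consequences.
\begin{enumerate}[(a)]
\item The $w_i$ are all equal, or they are distinct and form a clique or an independent set in $G$. In the latter two cases they span no edge of $F$, by Lemma~\ref{l-dense}. The same holds for the $y_i$.
\item If $i\neq j$, then $w_i,y_i\notin X_j$, since otherwise one vertex would lie in two pieces.
\item No $w_i$ equals any $y_j$, since homogeneity would then give $w_1=y_1$.
\end{enumerate}
Let $I=\{1,\dots,12\}$. Undo the $24$ edits $z_iw_i$ and $z_iy_i$ with $i\in I$. The degrees of the $z_i$ do not change. We must now make up for the edge lost at $w_i$ and the edge gained at $y_i$, for each $i\in I$. We do this with at most $24$ edits, so as to contradict extremality. New deletions inside a clique will always form a graph of maximum degree at most~$3$, so they leave that clique connected.

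\head{Case 1:} {\em The $w_i$ do not form a clique, or the $y_i$ do not form an independent set.}\\
Treat the vertices $w_i$ and $y_i$, $i\in I$, separately as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
 & \ all equal\ \ & clique & independent set\\ \hline
$w_i$\ \ & no edit & \ delete an $(\ell-1)$-regular graph\ \ & add a perfect matching\\
$y_i$\ \ & no edit & delete a perfect matching & \ add an $(\ell-1)$-regular graph
\end{tabular}
\end{center}
As $12\equiv0$, the result is a semi-solution. We used at most $6+6(\ell-1)\leq24$ edits. No piece has been split, and each $X_i$, $i\in I$, lies in the same new piece as~$y_i$.

Only the $z_i$ and the $w_i$ have lost added edges. Each $w_i$ either receives a new one, or lies in the same piece as $w_0$, which keeps $w_0z_0$. Hence every old piece other than $X_1,\dots,X_{12}$ still contains an end of an added edge.

If the $y_i$ form an independent set, they receive added edges, so (N2) holds. Moreover $|A|$ does not decrease, so (N1) holds. The number of pieces does not increase, and $|D|$ decreases because the $w_i$ do not form a clique.

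Otherwise all the $y_i$ lie in the piece of $y_0$. By (b), this is none of $X_1,\dots,X_{12}$, and these twelve pieces are merged into it. So (N2) holds. The number of pieces drops by $12$ and $|A|$ drops by at most $12$, so (N1) holds. In both situations we have a near-solution with a smaller triple, a contradiction.

\head{Case 2:} {\em The $w_i$ form a clique and the $y_i$ form an independent set.}\\
Suppose first that some permutation $\pi$ of $I$ satisfies $w_{\pi(i)}y_i\notin E(H)$ for all $i\in I$. Insert these twelve edges and an $(\ell-2)$-regular graph on $y_1,\dots,y_{12}$. This takes at most $24$ edits and corrects all residues. The only edges removed from $H$ are the $z_iw_i$, and $z_i$ still reaches $w_i$ via $y_i$ and $w_{\pi(i)}$. We obtain a solution whose deleted edges form a proper subset of $D$, a contradiction.

So neither the identity nor a cyclic shift is such a permutation. By homogeneity, $w_iy_i\in E(H)$ for all $i$, and $w_iy_j\in E(H)$ either for all $i<j$ or for all $i>j$. By Lemma~\ref{l-dense} the latter edges are not added edges. Hence some $w^*\in\{w_0,w_{13}\}$ is adjacent in $G-D$ to every $y_i$ and every $w_i$, $i\in I$. Remove the twelve edges $w_iy_i$ and an $(\ell-2)$-regular graph on $w_1,\dots,w_{12}$. Again this takes at most $24$ edits and corrects all residues. For $i\in I$, the vertices $w_i,y_i,z_i$ now lie in the piece of $w^*$. So the graph is still connected and no piece has been split. By (b), the number of pieces has decreased, a contradiction.\qed
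\end{proof}

For $Y\subseteq V$, an edit set $F$ is \emph{$Y$-rooted} if $p(F)=1$ or every piece meets $Y\cap V(A)$.

\begin{lemma}\label{l-root}
If there is a solution, then some optimal solution is $Y_0$-rooted for a set $Y_0\supseteq T$ with $|Y_0\setminus T|=O(1)$.
\end{lemma}

\begin{proof}
Let $F$ be an extremal solution with as few inner edges as possible. We may assume that $p(F)\geq2$.

Only $O(1)$ pieces contain inner edges. Indeed, choose an inner edge $u_iv_i$ in each such piece. Suppose that neither $u_iu_j$ nor $v_iv_j$ is in $A$, where $i\neq j$. Replacing $u_iv_i,u_jv_j$ by $u_iu_j,v_iv_j$ in $G\sd F$ then preserves degrees and connectivity, and decreases either $|F|$ or the number of inner edges. So one of the two pairs is always in $A$, and the bound follows from Ramsey's theorem and Lemma~\ref{l-dense}.

Now let $X$ be a piece that misses $T\cap V(A)$, has no inner edge and is not mixed. Take $z\in X\cap V(A)$. Then $z\notin T$ and $d_D(z)=0$, so $d_A(z)\equiv0$. If $X$ meets $T$, let $x\in X\cap T$. Otherwise $X$ is not a component of $G$, and we let $x\in X$ be an end of a deleted edge. In both cases $x\notin V(A)$. Replace every added edge $zw$ by $xw$. Since $w\notin X$, the pair $xw$ was not an edge of $G\sd F$, and we obtain a solution. By optimality, none of these pairs is in $D$. Thus the new solution is extremal and has the same pieces. The piece $X$ now meets $T\cap V(A)$ or is mixed, and the status of the other pieces is unchanged.

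Do this for every such $X$. By the previous bound and Lemma~\ref{l-mixed}, only $O(1)$ pieces then miss $T\cap V(A)$. Form $Y_0$ by adding to $T$ a vertex of $V(A)$ from each of them.\qed
\end{proof}

We can now prove the structural result.

\begin{lemma}\label{l-struct}
There is a constant $c\geq1$ with the following property. If there is a solution of size at most $k$, then there are a semi-solution $F$ with $|F|\leq k$ and a set $R\subseteq V$ with $|R\setminus T|\leq c$ such that
\begin{enumerate}[(i)]
\item every piece of $F$ meets $R$;
\item $|A|\geq|R|-1$, and $R\subseteq V(A)$ if $|R|\geq2$;
\item the graph $F-T$ has treewidth at most $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $F$ and $Y_0$ from Lemma~\ref{l-root}. It suffices to find a set $Y^*\supseteq T$ with $|Y^*\setminus T|=O(1)$, and a $Y^*$-rooted near-solution $F^*$ with $|F^*|\leq|F|$, such that $F^*-Y^*$ has treewidth $O(1)$. Then $R$ can consist of one vertex of $Y^*\cap V(A^*)$ from each piece, or of any one vertex if there is only one piece. If $F-Y_0$ has treewidth below a constant determined next, we take $F^*=F$ and $Y^*=Y_0$.

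\head{Step 1: The core.}
Call a vertex set \emph{homogeneous} if it is a clique or an independent set in $G$. Let $\lambda$ be eight times the Ramsey number $\mathrm{R}(12,12)$, and let $\kappa=12(\lambda+60)^2$. By Lemma~\ref{l-grid} and Ramsey's theorem, we may assume that $F-Y_0$ contains $80\kappa$ disjoint subdivisions of $K_4$, with one vertex of degree~$3$ chosen in each, such that the chosen vertices form a homogeneous set~$K_0$.

If some vertex has at least $9\kappa$ neighbours in $K_0$ in the graph $G-D$, fix one such vertex $u^*$. Put $Y=Y_0\cup\{u^*\}$, and let $K_1$ consist of those of these neighbours whose subdivision avoids $u^*$. If there is no such vertex, put $Y=Y_0$ and $K_1=K_0$.

Let $F'$ be the \emph{$2$-core} of $F-Y$, obtained by repeatedly removing vertices of degree at most~$1$, and let $U$ be its vertex set. Note that $F'$ contains every edge of $F$ inside $U$. For $v\in U$, put $b(v)=d_{F'}(v)$ and let $\rho(v)\in\{0,\dots,\ell-1\}$ be the residue of $\partial F'(v)$. Then $b\geq2$ on $U$ and $b\geq3$ on $K_1\subseteq U$. If $\ell=4$, then $b(v)$ and $\rho(v)$ have the same parity, so
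\begin{equation}\label{e-budget}
j\leq b(v)\quad\text{whenever } j\in\{0,1,2,3\}\text{ and }j\equiv\pm\rho(v).
\end{equation}

Let $G'=G\sd(F\setminus F')$, so $G'[U]=G[U]$. As $G'\sd F'$ is connected, every component of $G'$ meets $U$. Choose one vertex of $U$ in each component as its \emph{leader}. Split $U$ into at most eight \emph{classes}, according to the value of $\rho$ and to whether a vertex is a leader. Choose $K\subseteq K_1$ inside one class, with $|K|=\kappa$ if $u^*$ exists and $|K|=10\kappa$ otherwise.

We will construct an edit set $F''$ inside $U$ with $\partial F''\equiv\rho$ and $\sum_{v\in U}d_{F''}(v)\leq\sum_{v\in U}b(v)$. Then $F^*=(F\setminus F')\cup F''$ is a semi-solution and $|F^*|\leq|F|$.

\head{Step 2: Batches.}
A \emph{batch} is a homogeneous set of twelve vertices from one class. Remove batches from $U\setminus K$ for as long as possible. The remaining set $L$ has at most $\lambda$ vertices. On a batch with residue $\rho$ we put the following edits into~$F''$.
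\begin{itemize}
\item If it is a clique, delete a $j$-regular graph, where $0\leq j<\ell$ and $j\equiv-\rho$. The clique stays connected.
\item If it is an independent set, add a $\rho$-regular graph, unless it consists of leaders and $\rho\leq1$.
\item If it consists of leaders and $\rho=0$, add an $\ell$-regular graph on $24/\ell$ of its vertices. If it consists of leaders and $\rho=1$, add a cycle of length $12/\ell$ with $\ell-1$ leaves at each of its vertices.
\end{itemize}
Leaders are pairwise non-adjacent, so every batch of leaders receives at least twelve added edges. A batch uses at most twelve edits, except that it uses eighteen when $\ell=4$ and it is a clique with $\rho=1$ or an independent set with $\rho=3$. By~\eqref{e-budget}, the sum of $d_{F''}$ over a batch never exceeds the sum of~$b$.

\head{Step 3: The remaining vertices.}
We complete $F''$ by an edit set $Q$ on a set $W$ with $L\subseteq W\subseteq L\cup K$, where $K\setminus W$ is split into further batches. If $\ell=4$, then $\sum_{v\in W}\rho(v)$ is even, because the sums over $U$ and over each batch are even. An edit changes the sum of all degrees by~$\pm2$. So when $\ell=4$, the degree sequences prescribed below have even sum. We will ensure one of the following.
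\begin{itemize}
\item[(A)] The graph $G[W]\sd Q$ is connected.
\item[(B)] We have $|A_Q|\geq|W|+|D_Q|$, and each end of each edge of $D_Q$ lies in a piece of $F^*$ that meets $V(A_Q)$.
\end{itemize}

\head{Case 1:} {\em A batch inside $K$ uses at most twelve edits.}\\
Let $W$ consist of $L$ and $60$ vertices of $K$. For each $v\in W$ choose a number in $\{2,\dots,\ell+1\}$ congruent to $d_{G[W]}(v)+\rho(v)$. If $\ell=3$ and the sum is odd, increase one number by~$3$. By Lemma~\ref{l-graphic} with $\Delta=7$, some connected graph on $W$ has these degrees. Let $Q$ turn $G[W]$ into this graph, so that (A) holds. Since $b\geq3$ on $K$, each batch in $K\setminus W$ saves at least six edits. The total saving is at least $(\kappa-60)/2\geq\binom{|W|}{2}\geq|Q|$.

\medskip
In the other two cases $\ell=4$, and we let $W=L\cup K$. Call $u\in L$ \emph{far} if it has at least $4\lambda$ non-neighbours in $K$ in the graph $G$, and \emph{close} otherwise. At each close vertex $u$, delete $j$ edges to $K$, where $0\leq j\leq3$ and $j\equiv-\rho(u)$. At each far vertex we will add at most four edges to $K$. We choose all these edges to have distinct ends in $K$, which is possible since $|L|\leq\lambda$. The other vertices of $K$ are \emph{unused}. Every close vertex has an unused neighbour.

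\head{Case 2:} {\em $K$ is a clique and $\rho=1$ on $K$.}\\
At each far vertex $u$, add $j$ edges to $K$, where $1\leq j\leq4$ and $j\equiv\rho(u)$. Using Lemma~\ref{l-graphic}, delete a graph inside $K$ that has degree $3$ at unused vertices, degree $2$ at vertices that lost an edge to $L$, and degree $0$ at vertices that gained one. Then $\partial Q\equiv\rho$. The set $K$ stays connected and each vertex of $L$ has a neighbour in it, so (A) holds.

A far vertex and its $j$ new neighbours have total degree $2j$ in $Q$, while the sum of $b$ over those neighbours is at least $3j$. Every other vertex of $W$ satisfies $d_Q\leq b$, by~\eqref{e-budget} and since $b\geq3$ on $K$.

\head{Case 3:} {\em $K$ is an independent set and $\rho=3$ on $K$.}\\
At each far vertex $u$, add $\rho(u)$ edges to $K$. Using Lemma~\ref{l-graphic}, add a graph inside $K$ that has degree $3$ at unused vertices and degree $2$ at vertices that gained an edge to $L$. At vertices that lost an edge to $L$, it has degree $0$ if $u^*$ exists and degree $4$ otherwise. Then $\partial Q\equiv\rho$.

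If $u^*$ exists, then $d_Q\leq b$ on $W$. Otherwise a vertex $x\in K$ that lost an edge to a close vertex $u$ has $d_Q(x)=5\leq b(x)+2$, and we charge the excess to $u$. The degree of $u$ in $Q$ plus its charge is at most~$9$. But $u$ has more than $10\kappa-4\lambda$ neighbours in $K$ in $G$, and fewer than $9\kappa$ in $G-D$. Hence $b(u)>\kappa-4\lambda\geq9$, as required.

Since $|K|\geq17\lambda$, we have
\[
|A_Q|\geq\tfrac32(|K|-3\lambda)\geq|K|+4\lambda\geq|W|+|D_Q|.
\]
Let $ux\in D_Q$ with $u\in L$, and let $x'$ be an unused neighbour of $u$. Then $x'\in V(A_Q)$, and $u$ lies in the same piece as $x'$. Either $x\in V(A_Q)$, or $x,u^*,x'$ is a path in $G-D^*$. So (B) holds.

\head{Step 4: Verification.}
Put $Y^*=Y\cup W$. Every component of $F''$ has $O(1)$ vertices. The other edges of $F^*-Y$ form trees that each contain at most one vertex of $U$. So $F^*-Y$ has treewidth $O(1)$, and so does $F^*-Y^*$.

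We show that $F^*$ is $Y^*$-rooted, which gives (N2). Let $G_1=G-(D^*\setminus D_Q)$. Deletions in batches leave the batches connected, so every component of $G_1$ is a union of pieces of $F$. Let $X$ be a piece of $F^*$, and assume that $p(F^*)\geq2$. If $X$ is a component of $G_1$, then $p(F)\geq2$, and $X$ contains a vertex of $Y_0\cap V(A)$. The edits at this vertex have not changed. Otherwise some edge of $D_Q$ leaves $X$. Then $X$ meets $V(A_Q)\subseteq W$: this is part of (B), and under (A) it holds because $W$ meets both $X$ and its complement.

It remains to prove (N1). Let $q$ be the number of leaders in batches, and let $s$ be the number of components of $G'-D''$. This graph is obtained from $G-D^*$ by adding $A\setminus F'$. So $|A\setminus F'|\geq p(F^*)-s$, and it suffices to show that $|A''|\geq s-1$. We know that $|A''|\geq q+|A_Q|$. Under (A), every component of $G'-D''+A_Q$ contains either $W$ or a leader in a batch, so $s\leq q+1+|A_Q|$. Under (B), we have $s\leq q+|W|+|D_Q|\leq q+|A_Q|$.\qed
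\end{proof}

\begin{theorem}\label{t-fpt}
For $\ell\in\{3,4\}$, the problem $\ell$-\cdme$(\{\ea,\ed\})$ can be solved deterministically in $2^{O(k)}n^{O(1)}$ time. A solution of size at most $k$, if there is one, can be found within the same time.
\end{theorem}

\begin{proof}
Accept if the empty set is a solution, and reject if $|T|>3k+1$. Otherwise try all $2^{O(k)}n^{O(1)}$ sets $R$ that meet every component of $G$ and satisfy $|R\setminus T|\leq c$. A semi-solution satisfying (i) and (ii) of Lemma~\ref{l-struct} is a near-solution, and Lemma~\ref{l-switch} turns it into a solution. So it suffices to find such a semi-solution of size at most $k$ whenever there is one that also satisfies~(iii).

The edit sets satisfying (i) are the independent sets of a binary matroid. It is the direct sum of the free matroid on the non-edges of $G$ and the cographic matroid of the connected multigraph obtained from $G$ by identifying the vertices of $R$.

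Call an edit set $F$ \emph{thin} if $\partial F(v)\not\equiv0$ for at most $c+1$ vertices $v\notin T$. Recursively, call $F$ \emph{constructible} if it is thin and is either a single pair or a disjoint union of two constructible sets.

We claim that a non-empty semi-solution $F$ satisfying (iii) is constructible. Take a rooted tree decomposition of $F-T$ of width at most $c$. Assign each pair in $F$ to a node whose bag contains its ends outside $T$. Let $F_t$ be the set of pairs assigned to the subtree rooted at $t$. Consider a union of some pairs assigned to $t$ and some of the sets $F_{t'}$, where $t'$ is a child of $t$. If $v$ is neither in $T$ nor in the bag of $t$, then this union contains all or none of the pairs of $F$ at $v$. Since $r(v)\equiv0$, the union is thin. The claim follows by induction.

The \emph{signature} of $F$ is $(|A|,\ |D|,\ \partial F\bmod\ell,\ R\cap V(A))$. The signature of a disjoint union is determined by those of its parts. Thin sets of size at most $k$ have at most $(k+1)^2\ell^{|T|}(\ell n)^{c+1}2^{|R|}=2^{O(k)}n^{O(1)}$ signatures.

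For $i=1,\dots,k$ we store a family of sets of size $i$. The candidates are the independent thin sets of size $i$ that are single pairs or disjoint unions of two stored sets. For each signature, we use Lemma~\ref{l-rep} to store a $(k-i)$-representative subfamily of the candidates with that signature. Each such subfamily has at most $2^k$ members, so the total time is $2^{O(k)}n^{O(1)}$.

Suppose that $F$ is constructible, $Z$ is disjoint from $F$, and $F\cup Z$ is independent and has size at most $k$. We show by induction on $|F|$ that $F$ can be replaced by a stored set with the same signature that is disjoint from $Z$ and independent together with $Z$. It is enough to find a candidate with these properties. A single pair is itself a candidate. If $F$ is the disjoint union of constructible sets $F_1$ and $F_2$, first replace $F_1$ by a stored set $\hat F_1$, with $F_2\cup Z$ in the role of $Z$. Then replace $F_2$ by a stored set $\hat F_2$, with $\hat F_1\cup Z$ in that role. The set $\hat F_1\cup\hat F_2$ is the required candidate.

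Finally, take $Z=\emptyset$. Being a semi-solution and satisfying (ii) depend only on the signature, so we find the required set by inspecting the stored sets.\qed
\end{proof}

The reduction given in~\cite{DGHP} for $\ell=3$ shows \NP-completeness for $\ell=4$ as well. Let $G$ be cubic, $\delta\equiv2$ and $k=n/2$. Every vertex has demand $-1$, so a solution of size at most $k$ deletes a perfect matching. Such a solution exists exactly when $G$ is Hamiltonian. Under the Exponential Time Hypothesis, Hamiltonicity of cubic graphs has no $2^{o(n)}$-time algorithm; this follows from~\cite{IPZ} and the reduction of~\cite{GJT}, which has linear size when planarity is not required. Under that hypothesis, therefore, $2^{O(k)}$ cannot be replaced by $2^{o(k)}$ in Theorem~\ref{t-fpt}.

\subsection{The \W-Hard Cases}\label{s-hard}

All our problems belong to \NP. We reduce from \textsc{Clique}, which is \NP-complete and \W-hard~\cite{DF}. The reductions take polynomial time, so each proves both kinds of hardness.

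Let $(\Gamma,h)$ be an instance of \textsc{Clique}, where $h\geq4$ and $\Gamma$ has an edge. Define a cubic graph $P$ on the ordered pairs $(i,j)$ of distinct integers from $\{1,\dots,h\}$. Join $(i,j)$ to $(j,i)$, and for each $i$ arrange the vertices $(i,\cdot)$ in a cycle. For $a\in V(P)$, let $V_a$ be a copy of $V(\Gamma)$. For $e=ab\in E(P)$, let $V_e$ be the following set of \emph{links} $\{u,v\}$ with $u\in V_a$ and $v\in V_b$. If $e$ lies on one of the chosen cycles, then $u$ and $v$ must be copies of the same vertex. Otherwise they must be copies of adjacent vertices.

We call the members of $V(P)\cup E(P)$ \emph{indices}, and the members of the sets $V_a$ and $V_e$ \emph{elements}. A \emph{selection} picks one element for each index. It is \emph{consistent} if both ends of every selected link are selected. A consistent selection exists if and only if $\Gamma$ has a clique of size $h$. Note that each index has at least two elements, and that each $V_e$ contains two disjoint links.

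For $\ell\geq3$, we construct a graph $G_0$ as follows. Start with the elements, and join each link to its two ends. For each index $a$, add a set $T_a$ of $t_a$ \emph{terminals}, each adjacent to all of $V_a$. Here $t_a=\ell-3$ for $a\in V(P)$ and $t_a=\ell-2$ for $a\in E(P)$. Thus every link has degree $\ell$ in $G_0$. Put
\[
k=\tfrac12\sum_a(t_a+\ell)=\sum_at_a+2|E(P)|=O(\ell h^2).
\]
For a consistent selection, the subgraph of $G_0$ induced by the selected elements and all terminals has $k$ edges. In it, terminals have degree~$1$ and selected elements have degree~$\ell$.

Form $G$ from $G_0$ by adding a \emph{hub} and, for each element $v$, a vertex $s_v$ adjacent to $v$ and to the hub. Choose $\delta$ so that terminals have demand $-1$ and all other vertices have demand~$0$. Deleting the $k$ edges just described leaves $G$ connected, because each terminal keeps an unselected neighbour. So a consistent selection gives a solution of size $k$ that uses only edge deletions.

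\begin{theorem}\label{t-hard}
For every $\ell\geq5$, the problem $\ell$-\cdme$(\{\ea,\ed\})$ is \NP-complete and \W-hard with parameter~$k$.
\end{theorem}

\begin{proof}
Let $F$ be a solution for $(G,\delta)$ with $|F|\leq k$. We find a consistent selection. Call a vertex \emph{touched} if it is incident with an edge of $F$. For each index $a$, define its \emph{excess}
\[
x_a=\sum_{v\in T_a\cup V_a}d_F(v)+|\{v\in V_a: vs_v\in D\}|-(t_a+\ell).
\]
No end of an edge of $F$ is counted twice, so $\sum_ax_a\leq2|F|-2k\leq0$.

Call $a$ \emph{heavy} if $\partial F(v)\neq0$, as an integer, for some $v\in V_a$. Then $|\partial F(v)|\geq\ell$. As every terminal is touched, $x_a\geq0$. If $x_a=0$, then $v$ is the only touched element of $V_a$, it is incident with exactly $\ell$ edits, all of one kind, and $vs_v\notin D$. Moreover, each terminal in $T_a$ is incident with exactly one edit, which must be a deletion. In particular, if $a\in E(P)$ is heavy and $x_a=0$, then all $\ell$ edges of $G_0$ at the link $v$ are deleted.

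Now suppose that $a$ is not heavy, so $d_F(v)=2d_D(v)$ for all $v\in V_a$. Let $o_a$ be the number of deleted edges between $V_a$ and vertices outside $T_a$. Then
\[
\sum_{v\in T_a\cup V_a}d_F(v)=\sum_{u\in T_a}\bigl(d_A(u)+3d_D(u)\bigr)+2o_a\geq3t_a+2o_a,
\]
because a terminal with no deleted edge has at least $\ell-1$ added edges. Hence
\[
x_a\geq\ell-4\geq1\ \text{ if }a\in E(P),\qquad x_a\geq\ell-6+2o_a\geq2o_a-1\ \text{ if }a\in V(P).
\]

Call $a\in V(P)$ \emph{bad} if it is not heavy and $o_a=0$. A bad index has excess at least $-1$. Every other index has non-negative excess, and is heavy if its excess is~$0$. If $e\in E(P)$ has excess $0$, then a deleted edge joins $V_e$ to $V_a$ for both ends $a$ of $e$, so neither end is bad. Consequently, if there are $\beta$ bad indices, then at least $3\beta/2$ edges of the cubic graph $P$ have excess at least~$1$. This gives $0\geq\sum_ax_a\geq\beta/2$.

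So $\beta=0$, and every index is heavy with excess~$0$. Each index has exactly one touched element, and both ends of each touched link are touched. These elements form a consistent selection.\qed
\end{proof}

With only one edge operation, the same construction works from modulus~$3$ onwards.

\begin{theorem}\label{t-one}
Let $\ell\geq3$, and let $S=\{\ea\}$ or $S=\{\ed\}$. Then $\ell$-\cdme$(S)$ is \NP-complete and \W-hard with parameter~$k$.
\end{theorem}

\begin{proof}
For $S=\{\ed\}$ we use the instance above. Each $s_v$ has degree $2<\ell$ and demand $0$, so no edge at $s_v$ can be deleted. For $S=\{\ea\}$ we use the complement of $G_0$ together with a universal vertex, with demand $+1$ at terminals and $0$ elsewhere. In both cases a consistent selection gives a solution of size $k$. Also, in both cases every solution $F$ is a subgraph of $G_0$ in which terminals have degree $1$ and elements have degree $0$ modulo~$\ell$.

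Let $|F|\leq k$. For $e\in E(P)$ we have $t_e\geq1$, so some link in $V_e$ is touched. All $\ell$ edges at a touched link belong to $F$, so its ends are touched too. Therefore every index $a$ has a touched element, and the degrees in $F$ sum to at least $t_a+\ell$ over $T_a\cup V_a$. By the choice of $k$, equality holds for every $a$. Each index thus has exactly one touched element, and these elements form a consistent selection.\qed
\end{proof}

\begin{theorem}\label{t-vd}
Let $\ell\geq2$ and $\vd\in S\subseteq\{\ea,\ed,\vd\}$. Then $\ell$-\cdme$(S)$ is \NP-complete and \W-hard with parameter~$k$.
\end{theorem}

\begin{proof}
This time let $k$ be the number of indices. Start with the elements as an independent set, and add a hub adjacent to all of them. For each index $a$, add $2k+1$ \emph{guards} adjacent to all of $V_a$. For each $e\in E(P)$, each end $a$ of $e$ and each $v\in V_a$, add a \emph{checker} adjacent to $v$ and to the links of $V_e$ that do not contain $v$. Guards and checkers have demand $-1$, the hub has demand $-k$, and elements have demand~$0$.

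Deleting a consistent selection removes exactly one neighbour of each guard and each checker, $k$ neighbours of the hub, and no neighbour of any element. Each guard and each checker remains adjacent to some element, so the graph remains connected.

Conversely, consider a successful sequence of at most $k$ operations. For each index $a$, some guard of $V_a$ is neither deleted nor incident with an edited edge. Its degree must change, so an element of $V_a$ is deleted. The operations are therefore precisely the deletions of the elements of a selection. If the selected link of $V_e$ did not contain the selected element $v$ of an end of $e$, then the checker for $e$ and $v$ would lose two neighbours. Since $2\not\equiv1$, the selection is consistent.\qed
\end{proof}

\section{Conclusions}

Theorems~\ref{t-fpt}--\ref{t-vd} extend the undirected classification of~\cite{DGHP} from parity to every modulus. When edges may be both added and deleted, polynomial-time solvability ends at $\ell=2$ and fixed-parameter tractability ends at $\ell=4$, unless ${\sf P}=\NP$ or $\FPT=\W$, respectively.

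The degree of the polynomial in Theorem~\ref{t-fpt} is an absolute constant, but a very large one, as it comes from Ramsey's theorem and Lemma~\ref{l-grid}. It would be interesting to find a small exponent, and to decide whether the two tractable cases have polynomial kernels. Our \W-hardness proofs use non-constant functions $\delta$, so they leave open the restriction to $\delta\equiv0$ for $\ell\geq3$. Finally, we have not considered modular versions of the degree balance problem for digraphs studied in~\cite{DGHP}.

\end{document}
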